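\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newlist{protocol}{description}{1}
\setlist[protocol]{font=\normalfont\em,itemsep=2pt}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{One Polynomial Suffices to Verify\\ Frequency-Based Functions on Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{frequency-based function} of a data stream has the form $\sum_{j=1}^n g(f_j)$, where $f_j$ is the frequency of item $j$. Ghosh (FSTTCS 2020) showed that on turnstile streams of length $O(n)$, such a function can be verified with $O(n^{2/3}\log n)$ bits of space and as many bits of help from an untrusted prover, with perfect completeness and polynomially small soundness error. That scheme, like its predecessor, treats heavy and light items separately and must certify the exact frequencies of the heavy ones.

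We give a simpler, self-contained proof of this theorem. We interpolate $g$ in a short window around each item's estimated frequency, which makes it unnecessary to distinguish heavy items from light ones. The prover sends one polynomial and the verifier checks it at one point. A short further argument gives the same guarantees for streams of any length with $\Vert f\Vert_1=O(n)$, where the earlier scheme of this cost had constant completeness and soundness errors.
\end{abstract}

\section{Introduction}

Many basic statistics of a data stream, such as the number of distinct items, need linear space to compute exactly~\cite{AMS99}. Checking a claimed value can be much cheaper. In the \emph{annotated data streaming model} of Chakrabarti, Cormode, McGregor, and Thaler~\cite{CCMT14}, a space-bounded Verifier reads the stream and then a proof from a powerful but untrusted Prover. The aim is to keep both the space and the proof sublinear.

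A general problem in this model is to compute $\sum_j g(f_j)$ for a given function $g$ of the item frequencies. For $O(n)$ updates over a universe of size $n$, Chakrabarti et al.\ achieved space and proof length $O(n^{2/3}\log^{4/3}n)$. Ghosh~\cite{Ghosh20} simplified their scheme and lowered both costs to $O(n^{2/3}\log n)$. Both schemes have two parts. A low-degree polynomial accounts for the items of small frequency, and a separate subprotocol certifies a list of the other items' frequencies. We show that one polynomial can account for all items, so the list and its certification can be dropped.

\subsection{Setup and Terminology}

We use the model and conventions of~\cite{Ghosh20}. A \emph{turnstile stream} of length $m$ is a sequence of $m$ tokens $(j,\Delta)\in[n]\times\{-1,1\}$, where $[n]=\{1,\dots,n\}$ and $n\ge2$. The \emph{frequency vector} $f\in\ZZ^n$ starts at zero, and the token $(j,\Delta)$ adds $\Delta$ to $f_j$. Frequencies may be negative. A \emph{frequency-based function} is
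\[
  G(f)=\sum_{j\in[n]}g(f_j),
\]
where $g$ maps integers to nonnegative integers and can be evaluated by both parties. As in~\cite{CCMT14,Ghosh20}, the values of $g$ are assumed to be at most $n^p$ for some constant integer $p\ge1$. This concerns only frequencies that can occur, since we may set $g$ to zero elsewhere.

In a \emph{scheme}, Verifier makes one pass over the stream using private randomness. He then makes one pass over a help message from Prover, which may depend on the stream but not on his randomness. Finally, he outputs a value or rejects. The scheme is \emph{perfectly complete} if the honest message always makes him output the right value. It has \emph{soundness error} $\varepsilon$ if, for every stream and every message, he outputs a wrong value with probability at most $\varepsilon$. An \emph{$(h,v)$-scheme} uses $O(h)$ bits of help and $O(v)$ bits of Verifier's space. Running time is not charged.

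\subsection{Our Results and Techniques}

\mypar{Results} Our main contribution is a new proof of the following theorem, which is the main result of~\cite{Ghosh20}. The proof is completed in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Fix an integer $c\ge1$. On turnstile streams of length $m=O(n)$, every frequency-based function has a perfectly complete $(n^{2/3}\log n,\,n^{2/3}\log n)$-scheme with soundness error at most $n^{-c}$.
\end{theorem}

Ghosh also attains these costs for longer streams with $\Vert f\Vert_1=O(n)$, but with completeness and soundness errors $1/3$. In Section~\ref{sec:long}, which is not needed for Theorem~\ref{thm:main}, we remove this loss.

\begin{theorem}\label{thm:long}
The conclusion of Theorem~\ref{thm:main} holds for turnstile streams of any length whose final frequency vector satisfies $\Vert f\Vert_1=O(n)$.
\end{theorem}

The usual applications follow in Section~\ref{sec:apps}.

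\begin{corollary}\label{cor:apps}
When $\Vert f\Vert_1=O(n)$, there are schemes with these costs and error guarantees for $F_0=|\{j:f_j\ne0\}|$ and for $F_\infty=\max_j f_j$. The same holds for testing inclusion between two multisets of size $O(n)$ over $[n]$ that arrive interleaved.
\end{corollary}

\mypar{Techniques} The obstacle is that interpolating $g$ on all possible frequencies can require degree $\Omega(n)$. Earlier schemes therefore interpolate $g$ only near zero, and deal separately with the items that may fall outside this window. We move the window instead. A Misra--Gries summary with $O(n^{2/3})$ counters provides an estimate $u_j$ within $O(n^{1/3})$ of $f_j$ for \emph{every} item. So we interpolate the function $t\mapsto g(u_j+t)$ near zero and evaluate it at $t=f_j-u_j$. The interpolant now depends on the item. This needs no extra help or space, because both parties know $u$.

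The table shows what this saves.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Ghosh~\cite{Ghosh20} & This paper\\
\midrule
The answer & a heavy sum plus a light sum & one sum\\
Help message & two polynomials and a frequency list & one polynomial\\
Vectors encoded as polynomials & $f$, the claimed values, a set indicator & $f-u$\\
Verifier's tests & two evaluations and a sum of squares & one evaluation\\
Misra--Gries summaries & two & one\\
\bottomrule
\end{tabular}
\end{center}
The only outside facts we use are Bertrand's postulate and the fact that a nonzero polynomial of degree $d$ over a field has at most $d$ roots.

\subsection{Related Work}

The closest work is~\cite{Ghosh20}, whose proof of Theorem~\ref{thm:main} is the simplest earlier one that we know. From it we take the use of the Misra--Gries summary~\cite{MG82}, together with the observation that Prover can reproduce the state of a deterministic summary. Our signed version of the summary is a routine variant, and its analysis is the classical one.

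Arranging the data in an array and checking one polynomial at a secret point is the one-message form of the sum-check protocol~\cite{LFKN92} used by Aaronson and Wigderson~\cite{AW09}. Chakrabarti et al.~\cite{CCMT14} brought it to streams. Removing the heavy items and applying an interpolant of $g$ to the rest appears in~\cite{CCMT14} and, for interactive protocols, in Cormode, Thaler, and Yi~\cite{CTY11}. Our addition is to center the interpolation at each item's estimate. In a different setting, Alman and Williams~\cite{AW15} also combine a coarse estimate with exact interpolation on a short window, to build probabilistic polynomials. Theorem~\ref{thm:long} further uses the frequency-moment scheme of~\cite{CCMT14}, which we reprove, and the standard comparison between the $\ell_{\log n}$ and $\ell_\infty$ norms.

For $F_0$, smaller costs are known when public randomness~\cite{GR13} or many rounds of interaction~\cite{KP14} are allowed.

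\section{Preliminaries}\label{sec:prelim}

We recall the standard encoding of a vector by polynomials. Let $b,v$ be positive integers with $bv\ge n$, and put $I=\{-b,\dots,b\}$. Give each item $j$ its own cell $(x_j,y_j)$ in an array with rows $I$ and columns $[v]$, say $x_j=\lceil j/v\rceil$ and $y_j=j-(x_j-1)v$. The other cells are empty.

Let $q>2b$ be a prime. For $a\in I$, the Lagrange polynomial
\[
  \delta_a(X)=\prod_{a'\in I\setminus\{a\}}\frac{X-a'}{a-a'}\ \in\ \FF_q[X]
\]
has degree $2b$, equals $1$ at $a$, and vanishes on the rest of $I$. For $w\in\ZZ^n$ and $y\in[v]$, define the \emph{column polynomial}
\[
  \tilde w_y(X)=\sum_{j:\,y_j=y}w_j\,\delta_{x_j}(X).
\]
Its degree is at most $2b$. At $x\in I$ it equals $w_j$ if the cell $(x,y)$ holds item $j$, and $0$ if that cell is empty.

The \emph{sketch of $w$ at $r\in\FF_q$} is the list $\tilde w_1(r),\dots,\tilde w_v(r)$. It can be maintained in $O(v\log q)$ bits: when an integer $\Delta$ is added to $w_j$, add $\Delta\,\delta_{x_j}(r)$ to entry $y_j$ of the list.

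\section{Computing Frequency-Based Functions with One Polynomial}

We first obtain the estimates $u_j$, and then build the polynomial and the schemes.

\subsection{A Signed Misra--Gries Summary}

Start with the zero vector $u\in\ZZ^n$, and process each token $(j,\Delta)$ as follows.
\begin{quote}
Add $\Delta$ to $u_j$. Then, while $u$ has $v$ nonzero entries, \emph{shrink} it: move each nonzero entry one step toward zero.
\end{quote}

\begin{lemma}\label{lem:mg}
On a turnstile stream of length $m$, the vector $u$ always has at most $v$ nonzero entries and satisfies $\Vert u\Vert_1\le m$. At the end, $\Vert f-u\Vert_\infty\le m/v$.
\end{lemma}

\begin{proof}
Each token finds fewer than $v$ nonzero entries and creates at most one. Adding $\Delta$ raises $\Vert u\Vert_1$ by at most $1$, and a shrink lowers it by $v$. Hence $\Vert u\Vert_1\le m$, and there are at most $m/v$ shrinks. The vector $f-u$ starts at zero and changes only at a shrink, by at most $1$ in each entry.
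\end{proof}

\subsection{Schemes for Frequency-Based Functions}

Given $u\in\ZZ^n$, put $e=f-u$ and define
\begin{equation}\label{eq:P}
  P(X)=\sum_{j\in[n]}\ \sum_{t\in I}\ g(u_j+t)\;\delta_{x_j}(X)\;\delta_t\bigl(\tilde e_{y_j}(X)\bigr).
\end{equation}
The degree of $P$ is at most $D:=2b+4b^2$.

\begin{lemma}\label{lem:P}
If $\Vert f-u\Vert_\infty\le b$, then $\sum_{x\in I}P(x)=G(f)$ in $\FF_q$.
\end{lemma}

\begin{proof}
Substitute $X=x\in I$ in~\eqref{eq:P}. The factor $\delta_{x_j}(x)$ selects the items $j$ in row $x$. For each of them, $\tilde e_{y_j}(x)=e_j$ lies in $I$, so the last factor selects $t=e_j$. Therefore
\[
  P(x)=\sum_{j:\,x_j=x}g(u_j+e_j)=\sum_{j:\,x_j=x}g(f_j).
\]
Now sum over the rows.
\end{proof}

\subsubsection{The Scheme for Streams of Linear Length}\label{sec:main}

Let $N=O(n)$ be a known integer upper bound on both $n$ and $m$. Set $b=\lceil N^{1/3}\rceil$ and $v=\lceil N^{2/3}\rceil$, so that $bv\ge N$. By Bertrand's postulate, fix a prime $q$ with $Dn^{p+c}<q\le2Dn^{p+c}$. Let $u$ be the final vector of Lemma~\ref{lem:mg}. Both $u$ and $P$ are determined by the stream, so Prover can compute them.

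\begin{protocol}
\item[Stream processing.] Verifier draws a uniformly random $r\in\FF_q$. He maintains the nonzero entries of $u$ and the sketch of $f$ at $r$.

\item[Help message.] Prover sends the $D+1$ coefficients of a polynomial $P'$ of degree at most $D$. The honest message is $P'=P$. A message of any other format is rejected.

\item[Verification and output.] Verifier applies the updates $-u_j$ to his sketch, which turns it into the sketch of $e$ at $r$. From this and $u$ he computes $P(r)$ by~\eqref{eq:P}, one term at a time. He rejects if $P'(r)\ne P(r)$. Otherwise he outputs $\sum_{x\in I}P'(x)$, read as an integer in $\{0,\dots,q-1\}$.

\item[Error probability.] Lemma~\ref{lem:mg} gives $\Vert f-u\Vert_\infty\le m/v\le b$, and we have $0\le G(f)\le n^{p+1}<q$. So if $P'=P$, then by Lemma~\ref{lem:P} Verifier outputs $G(f)$ for every $r$. If $P'\ne P$, he rejects unless $r$ is a root of $P'-P$. This nonzero polynomial does not depend on $r$, so the probability of that event is at most $D/q<n^{-c}$.

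\item[Help and verification costs.] A field element takes $O(\log n)$ bits, so the help has $O(b^2\log n)$ bits. The sketch and the nonzero entries of $u$ take $O(v\log n)$ bits. Evaluating~\eqref{eq:P} needs a constant number of further registers of $O(\log n)$ bits. So do $P'(r)$ and $\sum_{x\in I}P'(x)$, which are linear in the coefficients of $P'$ and are accumulated as these arrive. Both costs are $O(n^{2/3}\log n)$.
\end{protocol}

This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The argument works unchanged for all $b,v\in[N]$ with $bv\ge N$, and gives a $(b^2\log n,\,v\log n)$-scheme. It also allows a different function $g_j$ for each item.
\end{remark}

\subsubsection{Handling Longer Streams with Perfect Completeness}\label{sec:long}

Now assume only that $\Vert f\Vert_1\le N$, where $n\le N=O(n)$, and choose $b,v,q$ as before. Verifier does not use $u$ until the stream ends, so Prover can supply it, provided that she also certifies $\Vert f-u\Vert_\infty\le b$.

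The honest Prover sets $u_j=f_j$ if $|f_j|>b/2$, and $u_j=0$ otherwise. This vector has at most $2N/b\le2v$ nonzero entries, all in $[-N,N]$. Verifier rejects any $u$ that violates these two bounds. Let $k$ be the least even integer with $k\ge\max\{c,\log_2n\}$, and put
\[
  S=\sum_{j\in[n]}(f_j-u_j)^k .
\]
For the honest $u$ we have $S\le n(b/2)^k\le b^k$. For any $u$, the inequality $S\le b^k$ implies $\Vert f-u\Vert_\infty\le b$. It therefore suffices to verify $S$.

To do so, use a second copy of the encoding of Section~\ref{sec:prelim}, with parameters $b_0=v_0=\lceil\sqrt n\rceil$, row set $I_0=\{-b_0,\dots,b_0\}$, and a prime $q_0$ with $n(2N)^k<q_0\le2n(2N)^k$. Write $\bar e_y$ for the column polynomials of $e=f-u$ in this copy, and let
\[
  Q(X)=\sum_{y\in[v_0]}\bar e_y(X)^k .
\]
Then $\deg Q\le2b_0k$ and $\sum_{x\in I_0}Q(x)=S$ in $\FF_{q_0}$. Since every $|e_j|\le2N$, we have $0\le S<q_0$.

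\begin{protocol}
\item[Stream processing.] Verifier maintains a sketch of $f$ in each of the two encodings, at independent uniformly random points $r\in\FF_q$ and $r_0\in\FF_{q_0}$.

\item[Help message.] Prover sends the nonzero entries of $u$, followed by polynomials $Q'$ and $P'$ of degrees at most $2b_0k$ and $D$. The honest polynomials are $Q$ and $P$.

\item[Verification and output.] Verifier stores $u$ and subtracts it from both sketches. He rejects unless $Q'(r_0)=Q(r_0)$ and $\sum_{x\in I_0}Q'(x)$, read in $\{0,\dots,q_0-1\}$, is at most $b^k$. He then treats $P'$ as in Section~\ref{sec:main}.

\item[Error probability.] The honest message passes every test, and yields $G(f)$ by Lemma~\ref{lem:P}. Now fix any well-formed message. If its $u$ satisfies $\Vert f-u\Vert_\infty\le b$, the earlier analysis bounds the error by $n^{-c}$. Otherwise $S>b^k$, so acceptance requires both $Q'\ne Q$ and $Q'(r_0)=Q(r_0)$. Since $b_0\le n$ and $2k\le2^k$, this has probability at most $2b_0k/q_0\le N^{-k}\le n^{-c}$.

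\item[Help and verification costs.] We have $k=O(\log n)$ and $\log q_0=O(\log^2n)$. The second encoding thus adds $O(\sqrt n\log^3n)$ bits of help and $O(\sqrt n\log^2n)$ bits of space. Sending and storing $u$ takes $O(v\log n)$ bits. Both totals remain $O(n^{2/3}\log n)$, whatever the length of the stream.
\end{protocol}

This proves Theorem~\ref{thm:long}. \qed

\subsection{Special Instances and Applications}\label{sec:apps}

The reductions below are those of~\cite{CCMT14,Ghosh20}, with a small change for $F_\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
We apply Theorem~\ref{thm:long}. For $F_0$, let $g$ be the indicator of the nonzero integers. To test whether a multiset $A$ is contained in a multiset $B$, read the elements of $B$ as insertions and those of $A$ as deletions, and let $g$ be the indicator of the negative integers. Inclusion holds exactly when $G(f)=0$.

For $F_\infty$, note that stream processing depends on $g$ only through the exponent $p$. Prover may therefore begin her message with a claimed maximum $z\in[-N,N]$ that determines $g$. Let $g(a)$ be $0$ for $a<z$, $1$ for $a=z$, and $n+1$ for $a>z$, so that $p=2$ suffices. Then $z=F_\infty$ exactly when $1\le G(f)\le n$. Verifier outputs $z$ if the scheme returns a value in this range, and rejects otherwise.
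\end{proof}

\section{Conclusions and Open Problems}

To verify a frequency-based function, Verifier need not learn any exact frequency. It is enough to know a short interval containing each one, and the single polynomial~\eqref{eq:P} does the rest. The exponent $2/3$ comes from balancing the help $b^2$ against the space $v$ subject to $bv\ge N$, and we have not improved it. The known lower bound for an $(h,v)$-scheme is $hv=\Omega(n)$~\cite{CCMT14}. To our knowledge, the question in~\cite{Ghosh20} of whether both costs can be $\sqrt n\,\mathrm{polylog}(n)$ remains open, even for $F_0$.

\end{document}
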